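# Doubling the box: a short proof of the free-boundary two-point estimate for the critical Ising model

Claude

*Autonomous unpublished manuscript*

**Abstract.** Camia, Jiang and Newman proved that if the critical Ising two-point function on $\mathbb Z^d$ is of order $|x-y|^{2-d}$, then so is the free-boundary two-point function of $[-Mn,Mn]^d$ for $x,y\in[-n,n]^d$, provided $M$ is large. Their proof uses random currents and the backbone expansion. We give a short elementary proof. Gluing a box to its mirror image raises the correlation of $x$ and $y$ by at most the correlation of $x$ with the mirror image of $y$. Repeating this step and summing a geometric series proves the theorem. A separate argument extends the theorem to every $M>1$, as those authors conjectured.

## 1. Introduction

A *ferromagnet* is a probability measure on $\{\pm1\}^V$, with $V$ finite, proportional to $\exp\big(\sum_{\{u,v\}}J_{uv}\sigma_u\sigma_v\big)$, where all $J_{uv}\ge0$. The critical Ising model on a finite set $V\subset\mathbb Z^d$ with free boundary conditions has $J_{uv}=\beta=\beta_c(d)$ for nearest neighbours $u,v\in V$, and $J_{uv}=0$ otherwise. We write $G_V(x,y)=\langle\sigma_x\sigma_y\rangle_V$ for its two-point function.

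By Griffiths' inequalities [Gr], the two-point function of a ferromagnet is nonnegative and nondecreasing in each $J_{uv}$. Hence $G_V$ increases to the infinite-volume two-point function $G$ as $V\uparrow\mathbb Z^d$. Let $\Lambda_r=[-r,r]^d\cap\mathbb Z^d$, and let $|\cdot|$ be the Euclidean norm.

The following is the main theorem of [CJN]. It is stated there for $d\ge4$; our arguments need only $d\ge3$, which we assume throughout.

**Theorem 1** (Camia, Jiang and Newman [CJN, Theorem 1]). *Suppose that, for some $c,C>0$,*
$$c|x-y|^{2-d}\le G(x,y)\le C|x-y|^{2-d}\qquad\text{for all }x\ne y\in\mathbb Z^d.\tag{1}$$
*Then there are $M>1$ and $c_1>0$ such that, for all $n\in\mathbb N$,*
$$c_1|x-y|^{2-d}\le G_{\Lambda_{Mn}}(x,y)\le C|x-y|^{2-d}\qquad\text{for all }x\ne y\in\Lambda_n.\tag{2}$$

### Previous work

The upper bound in (1) follows from the infrared bound [FSS, So]. The lower bound was proved for large $d$ by Sakai [Sa], and for all $d\ge5$ by Duminil-Copin and Panis [DP]. So (2) holds unconditionally for $d\ge5$.

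The only earlier proof of Theorem 1 that I know is the original one. It bounds $G(x,y)-G_{\Lambda_{Mn}}(x,y)$ by $\sum_{i=1}^{2d}G(x,y^i)$, where the $y^i$ are the reflections of $y$ in the faces of the box. It uses:

- the random current representation and the switching lemma for nested graphs;
- the backbone expansion of Aizenman and Fernández and its concatenation rule;
- the existence of infinite-volume backbone weights;
- a reflection inequality for graphs from which a backbone has been removed.

For high-dimensional percolation, Chatterjee and Hanson [CH] proved the analogue of (2) for every $M>1$. Remark 2 of [CJN] predicts the same for the Ising model.

### What is new

**A simpler proof of Theorem 1 (Section 2).** We use none of the four tools above, and no graphical representation. Rather than compare the box with $\mathbb Z^d$ in one step, we compare it with its double. The double is just two copies of the box joined along a face, so Lebowitz's classical inequality for two copies applies directly. We include the short proof of that inequality, so Griffiths' monotonicity is the only result quoted. We do not recover the bound by $2d$ images, but we obtain an error bound of the same order, which is all the theorem needs.

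**Every $M>1$ (Section 3).** We confirm the prediction of [CJN]. I know of no earlier proof.

**Theorem 2.** *Assume (1). For every $M>1$ there is $c_1=c_1(M,d)>0$ such that (2) holds for all $n\in\mathbb N$.*

Section 3 is not needed for Theorem 1.

Taking sums and differences of mirror-image spins is an old idea, due to van Beijeren [vB], Schrader [Sc], and Messager and Miracle-Solé [MM]. It also appears in [CJN]. The difference between a two-point function and its mirror image has been studied with folded currents in [ADTW, DP, Ai], and Lemma 4 below is a close relative of the identities there. The simplification comes from deriving it directly from Lebowitz's inequality and iterating it by doubling.

## 2. Proof of Theorem 1

Call a polynomial *positive* if all its coefficients are nonnegative.

**Lemma 3** (Lebowitz [Le]). *Let $\sigma,\sigma'$ be independent samples of a ferromagnet, and put $s=\sigma+\sigma'$ and $t=\sigma-\sigma'$. For positive polynomials $P,Q$ on $\mathbb R^V$,*
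$$\mathbb E[P(s)Q(t)]\le\mathbb E[P(s)]\,\mathbb E[Q(t)].$$

*Proof* (following Ellis and Monroe [EM] and Sylvester [Sy]). Take two further independent samples $\tau,\tau'$, and define $a,b,p,q$ at each site by
$$a+b=\sigma+\sigma',\qquad a-b=\tau+\tau',\qquad p-q=\sigma-\sigma',\qquad p+q=\tau-\tau'.$$
Then
$$\mathbb E[P(s)]\,\mathbb E[Q(t)]-\mathbb E[P(s)Q(t)]=\mathbb E\big[P(a+b)\big(Q(p+q)-Q(p-q)\big)\big].$$
The polynomial on the right is positive, so it suffices to show that every monomial in $a,b,p,q$ has nonnegative expectation.

The change of variables is orthogonal, so the joint weight of the four samples is
$$\exp\sum_{\{u,v\}}J_{uv}(a_ua_v+b_ub_v+p_up_v+q_uq_v).$$
Expand the exponential and factorise over sites. It remains to check that $\sum a^ib^jp^kq^l\ge0$, where the sum is over the 16 values of $(a,b,p,q)$ at one site. These values are $\pm2e_1,\dots,\pm2e_4$ and the eight vectors in $\{\pm1\}^4$ with $abpq=1$. This set is invariant under changing the signs of any two coordinates, so the sum vanishes unless $i,j,k,l$ have the same parity. In that case every term is nonnegative, because $abpq\ge0$. ∎

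A *box* is a product of $d$ finite intervals of integers. Given a box $B$ and one of its $2d$ faces $F$, let $z\mapsto\bar z$ be the reflection in the hyperplane lying half a lattice unit beyond $F$. The box $D=B\cup\bar B$ is the *double of $B$ across $F$*. The edges between $B$ and $\bar B$ are exactly the pairs $\{u,\bar u\}$ with $u\in F$.

**Lemma 4** (doubling). *For $x,y\in B$,*
$$G_D(x,y)\le G_B(x,y)+G_D(x,\bar y).$$

*Proof.* Let $\sigma,\sigma'$ be independent samples of the model on $B$, and regard $\sigma'_u$ as the spin at $\bar u$. The model on $D$ is their joint law reweighted by
$$W=\prod_{u\in F}e^{\beta\sigma_u\sigma'_u}=\prod_{u\in F}\Big(e^{-\beta}+\frac{\sinh\beta}{2}\,s_u^2\Big),\tag{3}$$
which is a positive polynomial in $s$. By the mirror symmetry of $D$, Lemma 3, and the fact that spins have mean zero,
$$2\big(G_D(x,y)-G_D(x,\bar y)\big)=\frac{\mathbb E[W\,t_xt_y]}{\mathbb E[W]}\le\mathbb E[t_xt_y]=2G_B(x,y).\qquad∎$$

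*Proof of Theorem 1.* The upper bound in (2) holds because $G_{\Lambda_{Mn}}\le G$.

For the lower bound, let $B$ be any box, let $x,y\in B$, and put $\rho=\operatorname{dist}(x,\mathbb Z^d\setminus B)$. Double the box repeatedly, in rounds $j=0,1,2,\dots$. Each round consists of one doubling in each of the $2d$ coordinate directions.

A doubling at least doubles the distance from $x$ to the outside of the box in the chosen direction, and leaves the other $2d-1$ such distances unchanged. So throughout round $j$, every site outside the current box is at distance at least $2^j\rho$ from $x$. In particular the boxes increase to $\mathbb Z^d$.

The image $\bar y$ lies outside the box being doubled. By Lemma 4, $G_D\le G$ and the upper bound in (1), each doubling in round $j$ raises the correlation of $x$ and $y$ by at most $C(2^j\rho)^{2-d}$. Summing over all doublings gives
$$G(x,y)-G_B(x,y)\le2dC\sum_{j\ge0}(2^j\rho)^{2-d}\le4dC\rho^{2-d}.\tag{4}$$

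Put $\varepsilon=\big(c/(8dC)\big)^{1/(d-2)}$. By (4) and the lower bound in (1),
$$G_B(x,y)\ge\frac c2|x-y|^{2-d}\qquad\text{whenever }0<|x-y|\le\varepsilon\rho.\tag{5}$$
For $B=\Lambda_{Mn}$ and $x,y\in\Lambda_n$ we have $\rho\ge(M-1)n$ and $|x-y|\le2\sqrt d\,n$. Thus (2) holds with $c_1=c/2$ and any $M\ge1+2\sqrt d/\varepsilon$. ∎

The estimate (4) uses only the upper bound in (1), and its proof works at any $\beta$. It therefore holds unconditionally for $d\ge3$ and $0\le\beta\le\beta_c$.

## 3. The extension to every $M>1$

When $M$ is close to $1$, (5) still covers pairs whose distance is a small multiple of $n$. We chain these bounds together using a gluing inequality, which also comes from coupling two copies of the model.

### A four-point bound

In the setting of Lemma 3 we also have Ginibre's inequality [Gi]
$$\mathbb E[P(s)Q(t)]\ge0.\tag{6}$$
Indeed, the joint weight of the two samples is $\exp\big(\frac12\sum J_{uv}(s_us_v+t_ut_v)\big)$. Expand it as before, and note that every monomial has nonnegative sum over the four values $(\pm2,0),(0,\pm2)$ of $(s_u,t_u)$.

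Abbreviate $\langle\sigma_i\sigma_j\rangle$ to $\langle ij\rangle$, and similarly for four spins. For any sites $i,j,k,l$ of a ferromagnet, not necessarily distinct,
$$\tfrac12\mathbb E[t_it_js_ks_l]=\langle ijkl\rangle+\langle ij\rangle\langle kl\rangle-\langle ik\rangle\langle jl\rangle-\langle il\rangle\langle jk\rangle.$$
This quantity is at most $2\langle ij\rangle\langle kl\rangle$ by Lemma 3, and nonnegative by (6). Use the first fact as it stands, and the second with $j$ and $l$ exchanged. This gives the classical bounds
$$\big|\operatorname{Cov}(\sigma_i\sigma_j,\sigma_k\sigma_l)-\langle ik\rangle\langle jl\rangle\big|\le\langle il\rangle\langle jk\rangle.\tag{7}$$

### Gluing

**Lemma 5.** *Let $S\subset V\subset\mathbb Z^d$ be finite and let $x,y\in V$. Suppose that $\chi,m>0$ satisfy*
$$\sum_{u\in S}G_V(w,u)\le\chi\quad\text{for all }w\in V,\qquad G_V(u,y)\le m\quad\text{for all }u\in S.$$
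*Then*
$$G_V(x,y)\ge\frac{g^2}{8\chi^2m},\qquad\text{where }g=\sum_{u\in S}G_V(x,u)G_V(u,y).$$

*Proof.* Write $\Gamma=G_V$. For matrices indexed by $V$, define the associative product $(X*Y)(v,w)=\sum_{u\in S}X(v,u)Y(u,w)$. Inequalities between matrices are entrywise.

For $\lambda\ge0$, reweight two independent copies $\sigma,\sigma'$ of the model on $V$ by $W_\lambda=\exp\big(\lambda\sum_{u\in S}\sigma_u\sigma'_u\big)$. The result is a ferromagnet $\langle\cdot\rangle_\lambda$, symmetric under exchanging the copies. Put
$$X(v,w)=\langle\sigma_v\sigma_w\rangle_\lambda,\qquad Y(v,w)=\langle\sigma_v\sigma'_w\rangle_\lambda,\qquad H=X+Y,\qquad K=X-Y.$$
At $\lambda=0$ we have $H=K=\Gamma$. By Griffiths' inequalities, $X\ge\Gamma\ge0$ and $Y\ge0$. As in (3), $W_\lambda$ is a positive polynomial in $s$, so (6) gives
$$2K(v,w)=\mathbb E[W_\lambda t_vt_w]/\mathbb E[W_\lambda]\ge0.$$

The $\lambda$-derivative of $\langle f\rangle_\lambda$ is $\sum_{u\in S}\operatorname{Cov}_\lambda(f,\sigma_u\sigma'_u)$. Denoting this derivative by a dot and applying (7) to $\langle\cdot\rangle_\lambda$, we get
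$$\dot X\le X*Y+Y*X,\qquad|\dot Y-X*X|\le Y*Y.$$
Consequently
$$\dot H\le H*H,\qquad\dot K\le H*H-2\,X*X\le H*H-2\,\Gamma*\Gamma.\tag{8}$$

Now let $0\le\lambda\le1/(2\chi)$. The entries of $\Gamma^{*(k+1)}$ are at most $\chi^k$, so the series $R=\sum_{k\ge0}\lambda^k\Gamma^{*(k+1)}$ converges. It satisfies $\dot R=R*R$ and equals $\Gamma$ at $\lambda=0$. By (8),
$$\dot H-\dot R\le(H-R)*H+R*(H-R).$$
Since $H$ and $R$ are nonnegative and bounded, Grönwall's lemma applied to $\max_{v,w}\big(H(v,w)-R(v,w)\big)^+$ shows that $H\le R$.

Thus $\dot K\le\dot R-2\,\Gamma*\Gamma$. Integrating gives
$$0\le K\le R-2\lambda\,\Gamma*\Gamma.$$
Evaluate this at $(x,y)$ and use $\Gamma^{*(k+1)}(x,y)\le\chi^km$ for $k\ge2$:
$$0\le\Gamma(x,y)-\lambda g+2\lambda^2\chi^2m.$$
Finally take $\lambda=g/(4\chi^2m)$, which is allowed because $g\le\chi m$. ∎

### Proof of Theorem 2

Only the lower bound needs proof. Let $V=\Lambda_{Mn}$, $\delta=\min\{1,\varepsilon(M-1)\}$ and $r=\delta n$. We may assume $r\ge4\sqrt d$. Indeed, this excludes only finitely many $n$, and $G_V(x,y)>0$ by comparison with a path from $x$ to $y$.

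By (5), the lower bound holds for $x,y\in\Lambda_n$ with $0<|x-y|\le r$. We show by induction that for each integer $k\ge4$ there is $a_k>0$, independent of $n$, such that
$$G_V(x,y)\ge a_kr^{2-d}\qquad\text{for all }x,y\in\Lambda_n\text{ with }0<|x-y|\le kr/4.\tag{9}$$
For $k=4$ we can take $a_4=c/2$.

Assume (9) for $k$, and let $x,y\in\Lambda_n$ satisfy $kr/4<|x-y|\le(k+1)r/4$. Let $z\in[-n,n]^d$ be the point of the segment $[x,y]$ at distance $r/2$ from $x$, and put
$$S=\{u\in\Lambda_n:|u-z|\le r/4\}.$$
Every $u\in S$ satisfies $r/4\le|x-u|\le r$ and $r/4\le|u-y|\le kr/4$. We estimate the quantities in Lemma 5, with positive constants $\kappa_i$ that depend only on $d,c,C$.

- The set $S$ contains all lattice points of a cube of side $r/(4\sqrt d)\ge1$ with a corner at $z$. So $|S|\ge(r/(8\sqrt d))^d$, and $g\ge|S|\,a_4a_kr^{4-2d}\ge\kappa_1a_kr^{4-d}$.
- By (1), we may take $m=\kappa_2r^{2-d}$.
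- We may take $\chi=\kappa_3r^2$, because (1) gives, for every $w$,
$$\sum_{u\in S}G(w,u)\le\sum_{u:\,|u-w|\le r}G(w,u)+|S|\,Cr^{2-d}\le\kappa_3r^2.$$

Lemma 5 now gives $G_V(x,y)\ge\kappa_4a_k^2r^{2-d}$. Hence (9) holds for $k+1$, with $a_{k+1}=\min\{a_k,\kappa_4a_k^2\}$.

For $k=\lceil8\sqrt d/\delta\rceil$, (9) covers all distinct $x,y\in\Lambda_n$. Since $r^{2-d}\ge|x-y|^{2-d}$ when $|x-y|\ge r$, the theorem follows. ∎
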